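\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of the chromatic bound for Hamiltonian digraphs without two-block cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A digraph is $C(k,\ell)$-free if it has no two internally disjoint directed paths, of lengths at least $k$ and $\ell$, from one vertex to another. Zheng, Lu, Wang and Chen (2026) proved that for $k+\ell\ge6$ every $C(k,\ell)$-free Hamiltonian digraph is $(k+\ell-2)$-degenerate, and so has chromatic number at most $k+\ell-1$. This settled the Hamiltonian case of a problem of Addario-Berry, Havet and Thomass\'e (JCT-B, 2007). We give a much shorter proof. The four separate arguments of the original, for $\ell=1$, $\ell=2$, $k>\ell\ge3$ and $k=\ell$, are replaced by one extremal choice of an arc, in which the roles of $k$ and $\ell$ may be exchanged.\\

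\noindent {\it AMS classification:} 05C15, 05C20, 05C38, 05C45\\[1mm]
\noindent {\it Keywords:} Two-block cycles; Hamiltonian digraphs; Degeneracy; Chromatic number
\end{abstract}

\section{Introduction}

Our digraphs are finite and have neither loops nor parallel arcs, but two vertices may be joined in both directions. Adjacency, degrees, degeneracy and the chromatic number $\chi$ refer to the underlying simple graph. A graph is \emph{$d$-degenerate} if each nonempty subgraph has a vertex of degree at most $d$; such a graph is $(d+1)$-colorable. Paths are directed, and the \emph{length} of a path is its number of arcs. A digraph is \emph{Hamiltonian} if it has a spanning directed cycle.

Every digraph $D$ has a path on $\chi(D)$ vertices, by the theorem of Gallai~\cite{Gallai} and Roy~\cite{Roy}. Bondy~\cite{Bondy} showed that a nontrivial strongly connected digraph $D$ even has a directed cycle of length at least $\chi(D)$. The next simplest orientations of a cycle are the \emph{two-block cycles}, formed by two internally disjoint paths from one vertex to another. We write $C(k,\ell)$ for the family of those in which the two paths have lengths at least $k$ and $\ell$. A digraph containing none of them is \emph{$C(k,\ell)$-free}.

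Benhocine and Wojda~\cite{BW} determined which tournaments miss a spanning two-block cycle. The only one of order at least $6$ consists of two directed triangles, one dominating the other, and it is not strongly connected. We need the following consequence.

\begin{theorem}[Benhocine and Wojda~\cite{BW}]\label{thm:BW}
If $k,\ell\ge1$ and $k+\ell\ge6$, then every strongly connected tournament of order $k+\ell$ contains a member of $C(k,\ell)$.
\end{theorem}

For other strongly connected digraphs, the following question was raised in 2007.

\begin{problem}[Addario-Berry, Havet and Thomass\'e~\cite{AHT}]\label{prob}
Let $k,\ell\ge1$ and $k+\ell\ge4$. Is $\chi(D)\le k+\ell-1$ for every strongly connected $C(k,\ell)$-free digraph $D$?
\end{problem}

Cohen, Havet, Lochet and Nisse~\cite{CHLN} obtained the bound $O((k+\ell)^4)$, which Kim, Kim, Ma and Park~\cite{KKMP} lowered to $O((k+\ell)^2)$. The latter authors also showed that for $k+\ell\ge3$ a Hamiltonian $C(k,\ell)$-free digraph is $(k+\ell-1)$-degenerate, and they observed that a tournament of order $5$ refutes the bound in Problem~\ref{prob} for $(k,\ell)=(4,1)$. For Hamiltonian digraphs and all larger $k+\ell$, the problem was recently solved.

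\begin{theorem}[Zheng, Lu, Wang and Chen~\cite{ZLWC}]\label{thm:main}
Let $k\ge\ell\ge1$ and $k+\ell\ge6$. Every $C(k,\ell)$-free Hamiltonian digraph $D$ is $(k+\ell-2)$-degenerate. In particular, $\chi(D)\le k+\ell-1$.
\end{theorem}

Both bounds are attained by the Hamiltonian tournaments of order $k+\ell-1$. The substance of Theorem~\ref{thm:main} is a statement about minimum degree.

\begin{theorem}[Zheng, Lu, Wang and Chen~\cite{ZLWC}]\label{thm:deg}
Let $k\ge\ell\ge1$ and $k+\ell\ge6$. Every Hamiltonian digraph of minimum degree at least $k+\ell-1$ contains a member of $C(k,\ell)$.
\end{theorem}

In this paper we give a short proof of these two theorems. The proof in~\cite{ZLWC} treats $\ell=1$, $\ell=2$, $k>\ell\ge3$ and $k=\ell$ separately, and it excludes several chord lengths and small orders one at a time. We instead define one class of \emph{long} arcs, symmetric in $k$ and $\ell$, and exclude all of them by considering an arc whose span exceeds $k$ or $\ell$ by as little as possible. Once there are no long arcs, a simple propagation rule forces the underlying graph to be the $\ell$th power of a cycle, where two explicit paths finish the proof. The only result we use without proof is Theorem~\ref{thm:BW}. As in~\cite{ZLWC}, it serves only for digraphs of order exactly $k+\ell$.

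Several local arguments come from earlier work. The use of a shortest chord above a threshold, and the deduction of degeneracy from a minimum degree statement, are due to Kim, Kim, Ma and Park~\cite{KKMP}. Lemma~\ref{lem:close} is the observation behind their lemma on crossing chords; see also \cite[Lemmas~2.1--2.3]{ZLWC}. Lemmas~\ref{lem:forward} and~\ref{lem:step} adapt arguments from \cite[Lemmas~2.5, 5.5 and~5.6]{ZLWC}. The estimate in Case~3 of Lemma~\ref{lem:long} is a single form of one carried out three times in \cite[Lemmas~5.1, 5.2 and~5.6]{ZLWC}. What is new is the symmetric extremal choice, which makes one application of each tool enough, and the concluding argument.

We now fix the notation. Let $D$ be a digraph of order $n$ with a Hamiltonian cycle $C$. We name the vertices by the integers modulo $n$, so that $C$ consists of the arcs $i\to i+1$. We write $x\sim y$ if $x$ and $y$ are adjacent, and $N[x]$ for the set consisting of $x$ and its neighbors. For integers $i\le j<i+n$, the symbol $[i,j]$ denotes the path $i,i+1,\dots,j$ and also its vertex set. Arrows join paths; thus $x\to[i,j]$ is the path $x,i,i+1,\dots,j$. For $1\le r\le n-1$, an \emph{$r$-edge} is an edge between some $i$ and $i+r$. An arc $i\to i+r$ is a \emph{forward $r$-arc}, and an arc $i+r\to i$ is a \emph{backward $r$-arc}. So a backward $r$-arc is the same as a forward $(n-r)$-arc.

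Section~\ref{sec:lemmas} collects three lemmas. Section~\ref{sec:degree} deals with all digraphs of order greater than $k+\ell$, and Section~\ref{sec:proofs} derives Theorems~\ref{thm:main} and~\ref{thm:deg}.

\section{Three useful lemmas}\label{sec:lemmas}

In this section and the next we work under the following hypothesis, which will turn out to be contradictory.

\begin{itemize}
\item[(H)] $k\ge\ell\ge1$, $k\ge3$, and $n=k+\ell+s$ with $s\ge1$. The Hamiltonian digraph $D$ is $C(k,\ell)$-free and has minimum degree at least $k+\ell-1$.
\end{itemize}

The pair $(a,b)$ always stands for one of $(k,\ell)$ and $(\ell,k)$. By (H), every vertex $x$ satisfies $|N[x]|\ge a+b$; equivalently, at most $s$ other vertices are nonadjacent to $x$.

Given an arc between $0$ and $r$, we may reverse all arcs and rename each vertex $i$ as $r-i$. This preserves (H) and the given arc, and for every $t$ it takes forward $t$-arcs to forward $t$-arcs and backward $t$-arcs to backward $t$-arcs. We call this operation \emph{reflection}.

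\begin{lemma}\label{lem:close}
Let $P$ and $Q$ be paths of lengths at least $a$ and $b$ that are disjoint, except possibly for a common initial vertex or a common terminal vertex. If their initial vertices are equal or adjacent, then their terminal vertices are distinct and nonadjacent.
\end{lemma}

\begin{proof}
Suppose not. If the initial vertices are distinct and joined by $x\to y$, put $x$ in front of the path starting at $y$. If the terminal vertices are distinct and joined by $x\to y$, append $y$ to the path ending at $x$. The resulting paths form a member of $C(a,b)$.
\end{proof}

\begin{lemma}\label{lem:forward}
Let $b\ge3$ and $a<r\le a+s$. If there is no $t$-edge with $a<t<r$, then there is no forward $r$-arc.
\end{lemma}

\begin{proof}
Suppose that $0\to r$, and put $z=r+b-2$, so that $r+1\le z\le n-2$. For $z<y\le n-1$, Lemma~\ref{lem:close} applied to $[0,r-1]$ and $0\to[r,y]$ gives $r-1\not\sim y$. By assumption, also $r-1\not\sim y$ for $0\le y<r-1-a$. Hence $N[r-1]\subseteq[r-1-a,z]$, and equality holds because this set has $a+b$ vertices. In particular $r-1\sim z$ and $r-1\sim r+1$. By reflection, $1\sim-1$.

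If $z\to r-1$, consider the paths $[0,r-1]$ and $0\to[r,z]\to r-1$. If $r-1\to z$, consider $[1,r-1]\to z$ and $[-1,0]\to[r,z]$. In both cases the lengths are $r-1\ge a$ and $b$, contrary to Lemma~\ref{lem:close}.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that there is no backward $a$-arc and no backward $b$-arc. If $t-1\to t-1+b$ and $N[t]\subseteq[t-a,t+b]$, then $N[t]=[t-a+1,t+b]$ and $t\to t+b$.
\end{lemma}

\begin{proof}
If $t-a\sim t$, then $t-a\to t$, and the paths $[t-a,t-1]\to t+b-1$ and $t-a\to[t,t+b-1]$ form a member of $C(a,b)$. So $N[t]\subseteq[t-a+1,t+b]$, and equality holds because this set has $a+b$ vertices. The arc between $t$ and $t+b$ must be forward.
\end{proof}

\section{\texorpdfstring{Minimum degree and $C(k,\ell)$}{Minimum degree and C(k,l)}}\label{sec:degree}

The aim of this section is the following theorem, which says that (H) never holds.

\begin{theorem}\label{thm:large}
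Let $k\ge\ell\ge1$ and $k\ge3$. Every Hamiltonian digraph of order at least $k+\ell+1$ and minimum degree at least $k+\ell-1$ contains a member of $C(k,\ell)$.
\end{theorem}

Assume (H). Call an arc \emph{long} if it is
\begin{equation}\label{eq:long}
\text{a forward $r$-arc with $a<r\le a+s$,}\quad\text{or}\quad\text{a backward $r$-arc with $a\le r<a+s$.}
\end{equation}
Since $n=a+b+s$, replacing $r$ by $n-r$ shows that $(a,b)=(k,\ell)$ and $(a,b)=(\ell,k)$ define the same long arcs.

\begin{lemma}\label{lem:long}
There is no long arc.
\end{lemma}

\begin{proof}
Suppose that there is one. Choose $(a,b)$ with $b\ge3$, which is possible as $k\ge3$, together with an $r$-arc as in~\eqref{eq:long}, so that $e=r-a$ is as small as possible over all these choices. Minimality and Lemma~\ref{lem:forward} give the following for $c=a$, and also for $c=b$ if $a\ge3$.
\begin{itemize}
\item[(M)] There is no $t$-edge with $c<t<c+e$. If $e\ge1$, there is no backward $c$-arc and no forward $(c+e)$-arc.
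\end{itemize}
So the chosen arc is a backward $r$-arc, say $r\to0$. Then $e<s$, that is, $r+b\le n-1$. Applying Lemma~\ref{lem:close} to $r\to[0,t]$ and $[r,y]$ for $r+b\le y\le n-1$, we obtain
\begin{equation}\label{eq:fork}
N[t]\subseteq[0,r+b-1],\quad\text{and in particular } t\not\sim-1,\qquad\text{for } a-1\le t\le r-1.
\end{equation}
Since $0\sim-1$, it follows that $a\ge2$.

\medskip
\noindent\textbf{Case 1.} $a=2$.

The reflection of~\eqref{eq:fork} for $t=r-1$ gives $N[1]\subseteq[1-b,r]$. By (M) the vertex $1$ has no neighbor $y$ with $4\le y\le r$, and by~\eqref{eq:fork} we have $1\not\sim-1$. Thus
\[
N[1]\subseteq[1-b,\min\{r,3\}]\setminus\{-1\}.
\]
As $|N[1]|\ge b+2$, we get $r\ge3$ and equality. Hence $1\sim3$ and $1\sim-2$. The latter is a $3$-edge, so (M) gives $r=3$ and $1\to-2$. The argument that led from $3\to0$ to $1\sim3$ now leads from $1\to-2$ to $-1\sim1$, a contradiction.

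\medskip
From now on $a\ge3$, so (M) holds for both values of $c$. We sharpen~\eqref{eq:fork} to
\begin{equation}\label{eq:window}
N[t]\subseteq[\max\{0,t-a\},\,t+b]\qquad\text{for } a-1\le t\le r-1.
\end{equation}
Indeed, let $y\sim t$ with $0\le y\le r+b-1$. If $y<t-a$, then $a<t-y<r$, contrary to (M). If $y>t+b$, then $b<y-t\le b+e$, so (M) forces $y-t=b+e$ and $y\to t$. In that case $t=a-1$ and $y=r+b-1$, and the paths $r\to[0,t]$ and $[r,y]\to t$ form a member of $C(a,b)$. This proves~\eqref{eq:window}. In particular,
\begin{equation}\label{eq:start}
N[a-1]=[0,a+b-1].
\end{equation}

\noindent\textbf{Case 2.} $a\ge3$ and $e\ge b-1$.

Here $e\ge2$, so by (M) there is no $(b+1)$-edge, no backward $a$-arc and no backward $b$-arc. Therefore~\eqref{eq:start} gives $a-1\le b$ and $a-1\to a-1+b$. By~\eqref{eq:window} and repeated use of Lemma~\ref{lem:step}, we have $t\to t+b$ for $a-1\le t\le r-1$. Take $t=r+1-b$, which lies in this range because $e\ge b-1$. The paths $[t,r]\to0$ and $t\to[r+1,n]$ have lengths $b$ and $n-r\ge b+1\ge a$, so they form a member of $C(a,b)$, a contradiction.

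\medskip
\noindent\textbf{Case 3.} $a\ge3$ and $e\le b-2$.

Put $d=e+1$, $q=\lfloor(s-1)/d\rfloor$, $x_j=a-1-jd$ and $h_j=a+b-1+jd$. Note that $h_q\le n-2$. We show by induction on $j=0,\dots,q$ that
\begin{equation}\label{eq:slide}
N[y]\subseteq[0,h_j]\qquad\text{for }\max\{0,x_j\}\le y\le a-1.
\end{equation}
For $j=0$ this follows from~\eqref{eq:start}. Suppose it holds for some $j<q$. We may assume $x_j>0$, since otherwise no new $y$ occurs for $j+1$. The set $[0,r]$ has $a+d$ vertices, so $x_j$ has at least $b-d\ge1$ neighbors in $[r+1,h_j]$. The first of them, $w$, satisfies $w\le h_j-(b-d)+1$, that is, $w+b-1\le h_{j+1}$. For $\max\{0,x_{j+1}\}\le y<x_j$, the path $[x_j,r]\to[0,y]$ has length at least $r+1-d=a$. Lemma~\ref{lem:close}, applied to this path and $[w,z]$, gives $y\not\sim z$ whenever $w+b\le z\le n-1$. So $N[y]\subseteq[0,h_{j+1}]$, and the induction is complete.

By~\eqref{eq:fork} and by~\eqref{eq:slide} with $j=q$, the vertex $-1$ has no neighbor in $[\max\{0,x_q\},r-1]$. Since $-1\sim0$, we have $x_q>0$, and this set has $r-x_q=(q+1)d\ge s$ vertices. Hence $-1$ is adjacent to every remaining vertex, and in particular to $r$. By reflection, $r+1\sim0$. Lemma~\ref{lem:close}, applied to $[0,r]$ and $[r+1,n-1]$, now shows that $n-r-2<b$. So $n-r=b+1$, and $r\to0$ is a forward $(b+1)$-arc. As $a\ge3$, this contradicts Lemma~\ref{lem:forward} with the roles of $a$ and $b$ exchanged.
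\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:large}]
Assume (H). By Lemma~\ref{lem:long}, for both choices of $(a,b)$ there is no backward $b$-arc, and there is no $r$-edge with $b<r<b+s=n-a$. The latter means that $N[t]\subseteq[t-a,t+b]$ for every $t$.

The set $[-\ell,k]$ has $k+\ell+1$ vertices, so $0$ is adjacent to $-\ell$ or to $k$. We can therefore choose $(a,b)$ so that there is a $b$-edge, and hence a forward $b$-arc. Applying Lemma~\ref{lem:step} all the way around $C$, we obtain
\[
N[t]=[t-a+1,t+b]\quad\text{and}\quad t\to t+b\qquad\text{for every } t.
\]
Adjacency thus depends only on the difference of two vertices, so $N[0]=-N[0]$. That is, the paths $[1-a,b]$ and $[-b,a-1]$ have the same vertex set. They do not span $C$, so they have the same ends, and $a=b+1$.

Consequently $b=\ell=k-1\ge2$ and $n\ge2\ell+2$. Moreover, $t\sim t+2$ and $t\to t+\ell$ for every $t$. The paths
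\[
[1,\ell-1]\to[2\ell-1,2\ell]\qquad\text{and}\qquad[-1,0]\to[\ell,2\ell-2]
\]
are disjoint, and each has length $\ell$. Their initial vertices are adjacent, and so are their terminal vertices. Adding the two connecting arcs as in the proof of Lemma~\ref{lem:close} gives a two-block cycle whose paths have length at least $\ell$ each and $2\ell+2$ in total. This is a member of $C(\ell+1,\ell)=C(k,\ell)$, a contradiction.
\end{proof}

\section{\texorpdfstring{Proof of Theorems~\ref{thm:main} and~\ref{thm:deg}}{Proof of the main theorems}}\label{sec:proofs}

We begin with the reduction of Theorem~\ref{thm:main} to Theorem~\ref{thm:deg}, following~\cite{KKMP}.

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
We use induction on the order $n$, the case $n\le k+\ell-1$ being trivial. Let $n\ge k+\ell$. By Theorem~\ref{thm:deg}, some vertex, say $0$, has degree at most $k+\ell-2$. Form $D'$ from $D-0$ by adding the arc $-1\to1$ if it is absent. Then $D'$ is Hamiltonian. It is also $C(k,\ell)$-free, because a member of $C(k,\ell)$ stays in that family when the arc $-1\to1$ is replaced by the path $[-1,1]$. By induction $D'$, and hence $D-0$, is $(k+\ell-2)$-degenerate. As $0$ has degree at most $k+\ell-2$, so is $D$.
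\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:deg}]
The assumptions give $k\ge3$ and $n\ge k+\ell$. If $n>k+\ell$, apply Theorem~\ref{thm:large}. If $n=k+\ell$, any two vertices are adjacent. Keeping the arcs of $C$ and one arc between each other pair of vertices leaves a strongly connected tournament, to which Theorem~\ref{thm:BW} applies.
\end{proof}

\section{Concluding remark}

The assumption $k+\ell\ge6$ is needed in our proof only for tournaments, since Theorem~\ref{thm:large} also covers the pairs $(3,1)$, $(4,1)$ and $(3,2)$. For these pairs, a $C(k,\ell)$-free Hamiltonian digraph of minimum degree at least $k+\ell-1$ must therefore have underlying graph $K_{k+\ell}$. The $C(4,1)$-free tournament in~\cite{KKMP} shows that this can happen.

\end{document}
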